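# The largest number of photon pairs from volume and surface spontaneous parametric down-conversion in layered media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model of volume and surface spontaneous parametric down-conversion in 1D layered structures is solved to all orders in the nonlinearity for a pulsed pump, and an attainable bound on the squeezing is derived. The low-gain two-photon amplitude is written as a sum over the boundaries, which gives bounds valid for all layer thicknesses. The optimal growth of the emission with the number $N$ of layers is then determined. For two transparent dispersive materials with index ratios $\rho_p,\rho_s,\rho_i$ at the pump, signal and idler frequencies, the largest number of pairs per pulse grows as $[\min(\rho_p,\rho_s,\rho_i)]^{N/2}$, up to subexponential factors. Exact exponents are also obtained for the continuous-wave rate and the peak spectral density. Periodic structures give at most a constant times $N^4$ pairs per pulse.

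## I. Introduction

In spontaneous parametric down-conversion (SPDC), a pump photon splits into a signal photon and an idler photon [1]. Stacks of thin layers generate such pairs without phase matching, because back-scattering enhances the interacting fields. Periodic [2] and random [3] stacks have been analyzed, and an additional emission has been attributed to the boundaries [4]. Javůrek and Peřina [5] combined the volume and surface contributions in a transfer-matrix model of first order in the nonlinearity. They found destructive interference between the two contributions, and they searched numerically for a bright source among periodic stacks of 20 GaN/AlN layers.

Several methods are now available for evaluating a given structure. Asymptotic fields [6] and Green functions [7] provide the low-gain amplitude, and the former have recently been applied to poled semiconductor stacks [8]. High gain can be treated numerically through Green functions [9] or, for a monochromatic pump, through transfer matrices [10].

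Less is known about the best possible structure. In second-harmonic generation, the efficiency grows as a power of the length at band edges [11] and exponentially in doubly resonant microcavities [12]. Numerical optimization [13] and numerical limits for a given design region [14] have also been developed. In linear optics, exponential upper bounds are known for the field of a monochromatic wave in a multilayer [15,16]. These results leave open whether some aperiodic or very thick stack can outperform a cavity as a source of pairs. They also do not give the limit on the number of pairs per pulse, which involves three fields and two frequency integrations.

Here we answer both questions by proving upper bounds for all stacks and constructing stacks with the same growth exponents. The main result is Eq. (26). To our knowledge, it is the first determination of the optimal growth of pair generation over all layer thicknesses.

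Section II gives the solution at arbitrary gain. Upper limits on the measurable quantities are derived in Sec. III. Periodic and optimal structures are analyzed in Sec. IV, and Sec. V concludes.

## II. Volume and surface spontaneous parametric down-conversion at arbitrary gain

We consider $N$ layers with boundaries $z_1<\dots<z_{N+1}$, surrounded by vacuum and illuminated at normal incidence. Each field has one fixed linear polarization, as in the example of Ref. [5]. The signal and idler differ in polarization or frequency and occupy closed intervals $I_s$ and $I_i$ of positive frequencies. We write $K=I_s\times I_i$. The frequency $\omega_p=\omega_s+\omega_i$ runs through an interval $I_p$ with upper edge $\bar\omega$.

In these three bands the indices of refraction are real and smooth, with $1\le n\le\bar n$, and $k=n\omega/c$. At other frequencies the materials may absorb. Their permittivities are causal and passive, so $1\le\varepsilon(i\kappa)\le\varepsilon(0)$ for $\kappa>0$, and we take $\bar n^2\ge\varepsilon(0)$. The effective second-order susceptibility $\chi(z)$ is real and independent of frequency.

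Let $u_{j,a}(z,\omega)$, with $j=p,s,i$ and $a=L,R$, be the linear solution for a unit wave incident from the left or right. The classical undepleted pump has the spectral amplitude $A(\omega_p)u_{p,L}$. In units of the vacuum amplitude per photon, the electric and magnetic amplitudes of a down-converted field are

$$\hat e=(\hat a_F+\hat a_B)/\sqrt n,\qquad \hat h=\sqrt n\,(\hat a_F-\hat a_B).$$

Both are continuous at the boundaries. The forward and backward signal operators obey

$$\partial_z\hat a_{s,F/B}=\pm ik_s\hat a_{s,F/B}\pm \frac{i}{\sqrt{n_s}}\,V(z)\hat e_i^\dagger ,\tag{1}$$

where $V(z)$ is the integral operator from $L^2(I_i)$ to $L^2(I_s)$ with kernel

$$V(z;\omega_s,\omega_i)=\frac{\chi(z)\sqrt{\omega_s\omega_i}}{c}\,A(\omega_p)\,u_{p,L}(z,\omega_p).\tag{2}$$

The idler equations follow by $s\leftrightarrow i$. Up to a constant phase of the operators, this is the model of Ref. [5], Eqs. (10), (15) and (16).

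The sum and difference of Eqs. (1) give

$$\partial_z\hat e_s=\frac{i\omega_s}{c}\hat h_s,\qquad \partial_z\hat h_s=\frac{i\omega_s}{c}n_s^2\hat e_s+2iV\hat e_i^\dagger .\tag{3}$$

The nonlinear terms cancel in the first equation, so the boundary conditions are the ordinary Fresnel ones. In Ref. [5], the nonlinear term of the wave leaving a boundary is counted as the surface source. The opposite term of the arriving wave is included in the volume part. A destructive interference is thus built into that decomposition. Equation (3) contains both parts, and we work with it directly.

To solve Eq. (3), we first bound the linear fields. Let $\psi_L$ and $\psi_R$ be the linear solutions that are purely outgoing on the left and right. Their normalized admittances are $y_L=-h/(ne)$ and $y_R=h/(ne)$. Let $\Lambda_L(z)$ and $\Lambda_R(z)$ be the sums of $|\ln(n^{(l+1)}/n^{(l)})|$ over the boundaries to the left and right of $z$, including the outer ones.

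We use the hyperbolic metric $|dy|/\mathrm{Re}\,y$ on the right half-plane, a standard tool for multilayers [17]. Each admittance starts from $y=1$ in vacuum. Inside a layer, $(y-1)/(y+1)$ only acquires a phase, so the distance from 1 is unchanged. At a boundary, $y$ is multiplied by the index ratio, which increases this distance by at most the modulus of the ratio's logarithm. The distance bounds $|\ln\mathrm{Re}\,y|$ and is invariant under $y\to1/y$. Hence

$$\mathrm{Re}\,y_a\ge e^{-\Lambda_a},\qquad \mathrm{Re}\,(1/y_a)\ge e^{-\Lambda_a},\qquad a=L,R.\tag{4}$$

Let $Z(z,z')=Z(z',z)$ be the outgoing electric field produced when the nonlinear term in Eq. (3) is replaced by $2\delta(z-z')$. Then $Z(z,z)=2/[n(y_L+y_R)]$, $u_L(z)=Z(z,z_1)$ and $u_R(z)=Z(z,z_{N+1})$. Green's second identity gives

$$Z(z,z')+Z^*(z,z')=\sum_a u_a(z)u_a^*(z').\tag{5}$$

For $z\le z'$, put $\lambda=\Lambda_L(z)$, $\lambda'=\Lambda_R(z')$ and $\mu=\Lambda_R(z)-\lambda'$. Put also $s=\mathrm{Re}\,y_R(z)\ge e^{-\lambda'-\mu}$. Conservation of the flux $n|\psi_R|^2\mathrm{Re}\,y_R$ yields

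$$n(z)n(z')|Z(z,z')|^2=\frac{4s}{|y_L(z)+y_R(z)|^2\,\mathrm{Re}\,y_R(z')}\le\frac{4se^{\lambda'}}{(e^{-\lambda}+s)^2}.\tag{6}$$

We compare this with

$$G=\frac{4}{(e^{-\lambda}+e^{-\lambda'-\mu})(e^{-\lambda-\mu}+e^{-\lambda'})}.$$

By reflecting the structure, we may assume $\lambda\ge\lambda'$. If $\lambda-\lambda'\le\mu$, the right-hand side of Eq. (6) is at most $e^{\lambda+\lambda'}\le G$. Otherwise it decreases with $s$ over the allowed range, so it is at most $4e^{-\mu}/(e^{-\lambda}+e^{-\lambda'-\mu})^2\le G$. In both cases

$$|Z(z,z')|^2\le f(z)f(z'),\qquad f=\frac{2}{n\,(e^{-\Lambda_L}+e^{-\Lambda_R})}.\tag{7}$$

Equation (5) then gives $\sum_a|u_a|^2\le2f$. We denote by $\bar f_j(z)$ the maximum of $f$ over $I_j$.

We now collect the fields in $X=(\hat e_s,\hat e_i^\dagger)$, and the input and output operators likewise in $\mathsf a$ and $\mathsf b$. Let $U_j$ map input amplitudes to the field $\sum_au_{j,a}\hat a_{j,a}$, and define

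$$\mathcal U=\mathrm{diag}(U_s,U_i^*),\quad \mathcal Z=\mathrm{diag}(Z_s,Z_i^*),\quad \mathcal V=\begin{pmatrix}0&V\\V^\dagger&0\end{pmatrix},\quad\sigma=\mathrm{diag}(1,-1).$$

Time reversal gives $u_a=\sum_bS_{ab}u_b^*$, where $S$ is the unitary linear scattering matrix. With $\mathcal S=\mathrm{diag}(S_s,S_i^*)$, Eq. (3) is therefore equivalent to

$$X=\mathcal U\mathsf a+i\sigma\mathcal Z\mathcal VX,\qquad \mathsf b=\mathcal S(\mathsf a+i\sigma\mathcal U^\dagger\mathcal VX).\tag{8}$$

Consider the norm $\sup_{z,j}\|X_j(z)\|/\bar f_j(z)^{1/2}$. By Eq. (7), the operator $\mathcal Z\mathcal V$ has norm at most

$$x=\int dz\,\|V(z)\|\,[\bar f_s(z)\bar f_i(z)]^{1/2}.\tag{9}$$

In terms of the incident pulse, the Schur test gives

$$x\le\frac{\bar\omega}{\sqrt2\,c}\int|A|\,d\omega_p\int|\chi|\,(\bar f_p\bar f_s\bar f_i)^{1/2}dz .$$

For $x<1$, Eq. (8) has the unique solution

$$\mathsf b=\mathcal S\mathcal T\mathsf a,\qquad \mathcal T=1+i\sigma\mathcal U^\dagger\mathcal V(1-i\sigma\mathcal Z\mathcal V)^{-1}\mathcal U .\tag{10}$$

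This solution preserves the commutation relations. Indeed, for a numerical vector $\mathsf a$ and $J=\mathcal VX$,

$$(\mathcal T\mathsf a)^\dagger\sigma\mathcal T\mathsf a-\mathsf a^\dagger\sigma\mathsf a=-2\,\mathrm{Im}[(\mathcal U\mathsf a)^\dagger J]+J^\dagger\sigma\mathcal U\mathcal U^\dagger J .$$

We insert $\mathcal U\mathsf a=X-i\sigma\mathcal ZJ$ and note that $X^\dagger J$ is real. The right-hand side becomes $J^\dagger\sigma(\mathcal U\mathcal U^\dagger-\mathcal Z-\mathcal Z^\dagger)J$, which vanishes by Eq. (5). The operator $\sigma\mathcal T^\dagger\sigma$ has the form (10) with $-\mathcal V$ and $\mathcal Z^\dagger$, so the same calculation gives $\mathcal T\sigma\mathcal T^\dagger=\sigma$.

Pairs are created by the off-diagonal block

$$\mathcal T_{si}=iU_s^\dagger V\sum_{m\ge0}(Z_i^*V^\dagger Z_sV)^mU_i^* .\tag{11}$$

Its singular values are $\sinh r$, where $r$ runs over the squeezing parameters. The $m$th term has norm at most $2x^{2m+1}$. Thus $\sinh r\le2x/(1-x^2)$, that is,

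$$\tanh(r/2)\le x\tag{12}$$

for every stack and every pump pulse. Section IV shows that this bound cannot be lowered.

## III. Experimental characteristics of photon pairs and their upper limits

The mean number of pairs per pulse is the squared Hilbert–Schmidt norm $\mathcal P_{\rm ex}=\|\mathcal T_{si}\|^2_{\rm HS}$. The term $m=0$ of Eq. (11) gives the familiar overlap integral [2,6,7] for photons leaving through sides $a$ and $b$:

$$\phi_{ab}(\omega_s,\omega_i)=i\int dz\,V(z;\omega_s,\omega_i)\,u_{s,a}u_{i,b}.\tag{13}$$

With $\eta=\sum_{ab}|\phi_{ab}/A|^2$, we define three low-gain characteristics:

$$\mathcal P=\iint_K|A|^2\eta\,d\omega_sd\omega_i,\qquad \mathcal R=\max_{\omega_p}\int\eta(\omega_s,\omega_p-\omega_s)\,d\omega_s,\qquad \mathcal B=\max_K\eta .\tag{14}$$

The first is the number of pairs per pulse, the quantity optimized in Ref. [5]. Up to constants, $\mathcal R$ is the rate per unit intensity of an optimally tuned continuous-wave pump, and $\mathcal B$ is the peak spectral density.

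Let $x_2$ be given by Eq. (9) with $\|V\|_{\rm HS}$ in place of $\|V\|$. Equation (11) gives $|\mathcal P_{\rm ex}^{1/2}-\mathcal P^{1/2}|\le2x_2x^2/(1-x^2)$, which controls the low-gain approximation.

To bound the quantities (14), write $u_a=(u_a^+e^{ikz}+u_a^-e^{-ikz})/\sqrt n$ in layer $l$ and put $W^{(l)}=\sum_a(|u_a^+|^2+|u_a^-|^2)$. As in Eq. (6), flux conservation gives

$$n|u_L|^2=\frac{4\,\mathrm{Re}\,y_L}{|y_L+y_R|^2},\tag{15}$$

and the same formula holds with $L\leftrightarrow R$. The modes $u_L$ and $u_R$ are proportional to $\psi_R$ and $\psi_L$, respectively. Adding their electric and magnetic parts and using Eq. (4), we find

$$W=2\,\mathrm{Re}\frac{1}{y_L+y_R}+2\,\mathrm{Re}\frac{1}{y_L^{-1}+y_R^{-1}}\le4e^{\min(\Lambda_L,\Lambda_R)} .\tag{16}$$

The frequency integral of $W$, by contrast, does not grow with the number of layers. We use the causality argument behind the sum rules for the local density of states [18]. Put $Y_a=ny_a$, $P_1=1/(Y_L+Y_R)$ and $P_2=Y_LY_RP_1$. Then $W=2n\,\mathrm{Re}P_1+(2/n)\,\mathrm{Re}P_2$.

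For $\mathrm{Im}\,\omega>0$, the linear equations give

$$\partial_z\mathrm{Re}(e^*h)=-\left[\mathrm{Im}(\omega\varepsilon)|e|^2+\mathrm{Im}\,\omega\,|h|^2\right]/c<0,$$

and outgoing waves decay. Hence $Y_L$, $Y_R$, $P_1$ and $P_2$ are analytic there and have positive real parts.

At $\omega=i\kappa$, the admittances obey $\partial_zY_R=(\kappa/c)(Y_R^2-\varepsilon)$ and its mirror image. Integrated inwards from the value 1, they remain in $[1,\bar n]$. Thus $P_1(i\kappa)\le1/2$ and $P_2(i\kappa)\le\bar n/2$.

For either function, the Poisson representation of a positive harmonic function gives

$$P(i\bar\omega)\ge\frac2\pi\int_0^\infty\frac{\bar\omega\,\mathrm{Re}P}{\omega^2+\bar\omega^2}\,d\omega\ge\frac1{\pi\bar\omega}\int_{I_j}\mathrm{Re}P\,d\omega .$$

Since $\sum_a|u_a|^2=4\,\mathrm{Re}P_1$, every structure satisfies

$$\int_{I_j}W_j^{(l)}d\omega\le2\pi\bar n\bar\omega,\qquad\int_{I_j}\sum_a|u_{j,a}|^2d\omega\le2\pi\bar\omega .\tag{17}$$

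From now on the stack is built from two materials. Material 1 has susceptibility $\chi_1\ne0$, and material 2 is linear. We assume that $\rho_j=n_j^{(1)}/n_j^{(2)}>1$ in all three bands, as for GaN/AlN. We also assume that material 1 is not phase matched:

$$\Delta=\min_{K,\pm,\pm}|k_p\pm k_s\pm k_i|>0 .$$

With phase matching, one long layer could already emit without limit.

For $\Delta>0$, the whole amplitude (13) can be assigned to the boundaries, in the spirit of Bloembergen and Pershan [19]. For any three solutions of $u_j''=-k_j^2u_j$, direct differentiation shows that $u_pu_su_i=dQ/dz$, where

$$Q=-\frac1D\Big[2u_p'u_s'u_i'+(k_s^2+k_i^2-k_p^2)u_p'u_su_i+(k_p^2+k_i^2-k_s^2)u_pu_s'u_i+(k_p^2+k_s^2-k_i^2)u_pu_su_i'\Big]\tag{18}$$

and $D=(k_p+k_s+k_i)(k_s+k_i-k_p)(k_p-k_s+k_i)(k_p+k_s-k_i)\neq0$. Thus a layer contributes only through the fields at its two faces.

Quantitatively, $u_pu_su_i$ is a sum of eight exponentials, and each integrates to at most $2/\Delta$ in modulus. For each field, the norms of the two-component vectors $(u_a^+)$ and $(u_a^-)$ add up to at most $\sqrt{2W}$. Using $\sqrt{\omega_s\omega_i}\le\bar\omega/2$, we obtain

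$$\eta^{1/2}\le g\sum_{l=1}^N\big[W_p^{(l)}W_s^{(l)}W_i^{(l)}\big]^{1/2},\qquad g=\frac{2\sqrt2\,\bar\omega|\chi_1|}{c\Delta}.\tag{19}$$

Equation (16) gives $W_j^{(l)}\le4\bar n\rho_j^{\min(l-1,N-l)}$. We apply Minkowski's inequality to Eq. (19) and bound one of the three factors $W_j$ in this pointwise way. The frequencies of the other two fields are independent coordinates on $K$ with unit Jacobian, so both can be integrated by Eq. (17). Summing the geometric series over $l$ gives

$$\mathcal P\le64\pi^2\bar n^3\bar\omega^2g^2\max|A|^2\,\frac{\rho^{(N-1)/2}}{(1-\rho^{-1/2})^2},\qquad\rho=\min_j\max_{I_j}\rho_j .\tag{20}$$

No layer thickness appears in this bound. For $\mathcal R$, only one factor, $W_s$ or $W_i$, is integrated. For $\mathcal B$, none is. With $\bar\rho_j=\max_{I_j}\rho_j$ and a constant $C$ independent of $N$ and of the thicknesses,

$$\mathcal R\le C[\bar\rho_p\min(\bar\rho_s,\bar\rho_i)]^{N/2},\qquad\mathcal B\le C(\bar\rho_p\bar\rho_s\bar\rho_i)^{N/2}.\tag{21}$$

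These bounds also hold for poled structures if each domain is counted as a layer.

A similar limit holds beyond low gain. In each term of Eq. (11), we estimate the first factor $U_s^\dagger V$ in the Hilbert–Schmidt norm by Eq. (17) and the remaining factors by Eq. (7). For $x<1$, this gives

$$\mathcal P_{\rm ex}^{1/2}\le\frac{\pi\bar\omega^2\max|A|}{c\,(1-x^2)}\int|\chi|\,(2\bar f_i)^{1/2}dz,\tag{22}$$

and the same bound holds with $\bar f_s$. For bounded thicknesses and $x$ bounded away from 1, the exact number of pairs is therefore $O([\min(\bar\rho_s,\bar\rho_i)]^{N/2})$.

## IV. Properties of periodic and optimal structures

We first consider periodic stacks of $M$ periods, the family searched in Ref. [5]. In the variables $(e,h/i)$, the transfer matrix $T$ of one period is real and unimodular, and its norm is bounded independently of the thicknesses. The Chebyshev identity reads

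$$T^m=\mathsf U_{m-1}(\tau)\,T-\mathsf U_{m-2}(\tau),\qquad\tau=\tfrac12\mathrm{tr}\,T .$$

For $|\tau|\le1$ we have $|\mathsf U_{m-1}|\le m$. For $|\tau|=\cosh\gamma$ we have $|\mathsf U_{m-1}|\le m\cosh m\gamma$. Since $\|T^M\|$ is at least 1 and at least $|\mathrm{tr}\,T^M|/2$, it follows that $\|T^{\pm m}\|\le CM\|T^M\|$ for $m\le M$.

The transmission amplitude obeys $|t|^{-2}=(2+\|T^M\|_{\rm HS}^2)/4$. Propagating each mode back from its exit face therefore gives $W\le CM^2$. Equations (17) and (19) then show that every periodic stack satisfies

$$\mathcal P\le CN^4 .\tag{23}$$

We next construct stacks that reach the exponents of Eqs. (20) and (21). They are microcavities, as in Ref. [12], whose mirrors must be nearly quarter-wave at three frequencies at once. We assume that $A$ is continuous and nonzero on $I_p$. We also assume that, in each material,

$$k_pv_p\ne k_sv_s+k_iv_i\quad\text{on a dense subset of }K,\tag{24}$$

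where $v_j$ are the group velocities. For analytic dispersion relations, this fails only if equality holds identically, as it does in dispersionless media.

Condition (24) says that the map $\Psi(\omega_s,\omega_i,\ell)=\ell\,(k_p,k_s,k_i)$, $\ell>0$, has nonzero Jacobian on an open dense set. On that set, each rational linear relation among $k_p,k_s,k_i$ holds only on a subset of measure zero. We can therefore choose a reference point, from a dense subset of the interior of $K$, at which (24) holds and the three wave numbers are rationally independent in each material. Below, $\rho_j$ denotes the ratios at this point.

Fix a small $\delta>0$. By Kronecker's theorem [20], the line $d\,(k_p,k_s,k_i)$, $d>0$, is dense modulo $2\pi$. Hence there are thicknesses $d_1$ and $d_2$ for the two materials such that all six phases lie within $\delta$ of $\pi/2$ modulo $2\pi$. We choose a neighborhood $\mathcal O$ of the reference point in which this remains true and the wave numbers vary relatively by at most $\delta$.

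The structure is symmetric about $z=0$. Its central layer is made of material 1 and has thickness $2\ell$. On each side there follow $M$ periods, each consisting of a layer of material 2 and then a layer of material 1, so $N=4M+1$.

In what follows, the constants in $O(\delta)$ depend on neither $\delta$ nor $M$, while $C$ may depend on $\delta$ but not on $M$. The symbol $o(1)$ refers to $M\to\infty$. The symbols $\approx$ and $\gtrsim$ ignore factors $C^{\pm1}e^{O(\delta M)}$.

Consider one of the three fields. Let $e_m$ and $y_m$ be the amplitude and admittance of $\psi_R$ just inside the outer face of the $m$th nonlinear layer on the right. The central layer is $m=0$, and $y_M=1/n^{(1)}$. The matrix of one period acting on $(e,h)$ is $\mathrm{diag}(-1/\rho_j,-\rho_j)+O(\delta)$.

On the disk $|y|\le1$, the step $y_{m+1}\mapsto y_m$ is therefore $y\mapsto y/\rho_j^2+O(\delta)$, with derivative $\rho_j^{-2}+O(\delta)$. For small $\delta$, it maps the disk into itself and contracts by a factor $q<1$. Iteration gives, throughout $\mathcal O$,

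$$|y_m|\le q^{M-m}+O(\delta),\qquad e_{m+1}/e_m=-1/\rho_j+O(\delta),\qquad|\partial_\omega y_0|\le C .$$

The flux is proportional to $|e_m|^2\mathrm{Re}\,y_m$ and is conserved. Hence

$$\mathrm{Re}\,y_0\approx w_j,\qquad w_j\equiv\rho_j^{-2M}.$$

Write $y_0=-i\tan\alpha_j$ with $\alpha_j=O(\delta)+o(1)$. Then $\mathrm{Im}\,\alpha_j\approx w_j$. At the center of the structure, both admittances equal

$$y_c=-i\tan(\alpha_j+\theta_j),\qquad\theta_j=k_j^{(1)}\ell .$$

All three fields are resonant when $\theta_j+\mathrm{Re}\,\alpha_j\in2\pi\mathbb Z$ for $j=p,s,i$.

These three conditions can be met with $\ell$ bounded independently of $M$. Take a smaller neighborhood $\mathcal O'$ whose closure lies in $\mathcal O$. For material 1, the image of $\mathcal O'\times(1,2)$ under $\Psi$ contains a ball on which $\Psi$ has a continuous inverse. Since $\Psi$ is linear in $\ell$, the image of $\mathcal O'\times(\ell_0,2\ell_0)$ contains such a ball that is $\ell_0$ times larger.

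For a sufficiently large $\ell_0$, independent of $M$, this ball contains a closed cube of side 2 centered at a lattice point $2\pi\mathbf m$. The continuous map

$$\boldsymbol\theta\mapsto2\pi\mathbf m-\mathrm{Re}\,\boldsymbol\alpha(\Psi^{-1}\boldsymbol\theta)$$

sends the cube into itself, because $|\alpha_j|<1$. By Brouwer's theorem it has a fixed point. This point fixes $\ell$ and three resonance frequencies obeying $\omega_p=\omega_s+\omega_i$.

Now allow detunings $|\Omega_j|\le\bar\omega w_j$ from these resonances, with $\Omega_p=\Omega_s+\Omega_i$. They change $\theta_j+\mathrm{Re}\,\alpha_j$ by at most $Cw_j$, so $\mathrm{Re}\,y_c\approx|y_c|\approx w_j$. By Eq. (15), both modes of each field satisfy $|u_{j,a}(0)|^2\approx1/w_j$.

It remains to exclude cancellation in the overlap integral. Normalize $\psi_j=\psi_R$ by $\psi_j(0)=1$, so that $e_0=1+O(\delta)+o(1)$. The two modes are multiples of $\psi_j(z)$ and $\psi_j(-z)$. The difference of these functions is the odd solution with slope $2ik_jy_c$ at the center. Across a mirror it grows by at most $C[\rho_j+O(\delta)]^M\approx w_j^{-1/2}$, so it remains exponentially small in $M$.

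For $z>0$ the functions $\psi_j$ are bounded, and the total thickness is at most $CM$. Hence, for every choice of exit sides,

$$\int\chi\,u_{p,L}u_{s,a}u_{i,b}\,dz=u_{p,L}(0)u_{s,a}(0)u_{i,b}(0)\Big[2\int_{z>0}\chi\,\psi_p\psi_s\psi_i\,dz+o(1)\Big].$$

We evaluate the last integral by Eq. (18). At the center and at the outer faces of the nonlinear layers, $\psi_j'=ik_j^{(1)}y\,\psi_j$. These points contribute $O(\delta)+o(1)$ in total. At the inner face of the $m$th nonlinear layer,

$$\psi_j=O(\delta+|y_{m-1}|)\,e_{m-1},\qquad\psi_j'=-k_j^{(2)}e_{m-1}[1+O(\delta)].$$

Thus the inner faces give a geometric series with ratio $-1/(\rho_p\rho_s\rho_i)+O(\delta)$, and

$$\int_{z>0}\chi\,\psi_p\psi_s\psi_i\,dz=-\frac{2\chi_1k_p^{(2)}k_s^{(2)}k_i^{(2)}}{D\,[1+(\rho_p\rho_s\rho_i)^{-1}]}+O(\delta)+o(1).\tag{25}$$

The errors do not depend on $d_1$, $d_2$ or $\ell$ at leading order in $M$, because $Q$ involves only boundary values. For small $\delta$ and large $M$, the integral is bounded away from zero. Therefore $\eta\gtrsim1/(w_pw_sw_i)$ throughout the detuning region.

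The area of this region is at least $\bar\omega^2$ times the product of the two smallest $w_j$. To see this, restrict those two detunings to half of their ranges; the third condition then holds automatically. The section $\Omega_p=0$ has length $2\bar\omega\min(w_s,w_i)$. Consequently,

$$\mathcal P\gtrsim\min_j\rho_j^{2M},\qquad\mathcal R\gtrsim[\rho_p\min(\rho_s,\rho_i)]^{2M},\qquad\mathcal B\gtrsim(\rho_p\rho_s\rho_i)^{2M}.$$

Let $\mathcal P_N$, $\mathcal R_N$ and $\mathcal B_N$ be the suprema of the quantities (14) over all stacks of at most $N$ layers of the two materials, with arbitrary thicknesses. In the lower bounds we let $M\to\infty$, then $\delta\to0$, and then vary the reference point over its dense set. In the upper bounds we divide $K$ into finitely many small rectangles, apply Eqs. (20) and (21) to each, and let their size tend to zero. By continuity of the $\rho_j$, the two sets of bounds agree:

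$$\boxed{\begin{aligned}\lim_{N\to\infty}\mathcal P_N^{2/N}&=\max_K\,\min(\rho_p,\rho_s,\rho_i),\\ \lim_{N\to\infty}\mathcal R_N^{2/N}&=\max_K\,\rho_p\min(\rho_s,\rho_i),\\ \lim_{N\to\infty}\mathcal B_N^{2/N}&=\max_K\,\rho_p\rho_s\rho_i .\end{aligned}}\tag{26}$$

Each frequency integration removes one resonant enhancement, so only the weakest of the three survives in the number of pairs per pulse. For illustration, take $\rho_p=1.2$ and $\rho_s=\rho_i=1.1$, rounded values of the order found in GaN/AlN. Each additional pair of layers then asymptotically multiplies the optimal $\mathcal P$, $\mathcal R$ and $\mathcal B$ by 1.1, 1.32 and 1.45, respectively. By Eq. (23), periodic stacks fall short of the optimal $\mathcal P$ by an exponentially large factor.

The same cavity shows that Eq. (12) is sharp. Keep its indices, but confine the nonlinearity to a thin central sheet, and take a monochromatic pump and narrow bands. In this limit $V=v\,\delta(z)$, and Eq. (11) becomes a geometric series:

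$$\sinh r=\frac{2|v|\,(\mathrm{Re}Z_s\,\mathrm{Re}Z_i)^{1/2}}{\big|1-|v|^2Z_sZ_i^*\big|},\tag{27}$$

where $Z_j=Z_j(0,0)$. For fixed $M$, Kronecker's theorem brings the mirror phases arbitrarily close to $\pi/2$ and the phases $\theta_j$ arbitrarily close to 0, modulo $2\pi$. Then $y_L=y_R\to\rho_j^{-2M}/n^{(1)}=e^{-\Lambda_L}=e^{-\Lambda_R}$, so $Z_j\to f_j$. Equation (27) becomes $\sinh r=2x/(1-x^2)$. Equality in Eq. (12) is thus approached at every $x<1$, and the oscillation threshold of this source is $x=1$.

## V. Conclusion

The model of volume and surface down-conversion in layered media has been solved to all orders in the nonlinearity, with a sharp convergence condition and a sharp bound on the squeezing. Writing the two-photon amplitude as a sum over the boundaries removes the layer thicknesses from the upper limits, and triply resonant cavities attain the exponents of these limits. Equation (26) therefore gives the optimal growth of the pulsed yield, the continuous-wave rate and the peak spectral density among all two-material stacks satisfying the stated assumptions.

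Equation (26) is an asymptotic low-gain result for transparent materials at normal incidence. The constant in Eq. (20) has not been optimized, the constructed layers may be thick, and no claim is made about the best design at a small number of layers such as $N=20$. In practice, absorption and thickness errors will limit the range of $N$ over which the growth can be observed.
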